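# A short proof of the degree estimate for rational proper mappings between balls

Claude

*Autonomous unpublished manuscript*

## Introduction

Write $B_n$ for the open unit ball of ${\bf C}^n$, and assume throughout that $n\ge 2$. Forstnerič [F] showed that the degree $d$ of a rational proper mapping $f:B_n\to B_N$ is bounded in terms of $n$ and $N$. D'Angelo and Lebl [DL, Corollary 2] obtained the estimate

$$ d\le \frac{N(N-1)}{2(2n-3)}. \tag{0}$$

This note derives (0), and somewhat more, from linear algebra applied to Taylor coefficients in one variable.

**Theorem 1.** *If $f:B_n\to B_N$ is a rational proper mapping of degree $d$, then*

$$ d\ \le\ \frac{(N-1)(N+n-2)}{2(n-1)^2}\ \le\ \frac{N(N-1)}{2(2n-3)}. $$

The proof concerns one integer, the dimension $r$ of the affine span of the image of a general line. Two substitutions in the polarized sphere equation give

$$ 1+(n-1)r\le N \qquad\text{and}\qquad d\le 1+2+\cdots+r, $$

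and eliminating $r$ gives the theorem. The argument is the same for every $n\ge2$, and it assumes no earlier degree bound.

We now describe the earlier proofs and what we take from them. The proof in [DL] quotes the case $n=2$, which is the main theorem of Meylan's paper [M]. It reduces to that case by composing with a group-invariant monomial mapping of degree $2n-3$, a device from [DLP]. Meylan's method is to differentiate the polarized equation and then solve for the mapping on a Segre line by Cramer's rule. Our Proposition 2 uses her method.

The closest work is that of Chen, Gao, Yin, and Yuan [CGYY]. For $n\ge3$ they prove $d\le C_nN^{n/(n-1)}$, which is stronger than Theorem 1 for large $N$, and they find the sharp bound for small $N$. Our Proposition 1 is the first assertion of their Lemma 2.1. The use of a general unitary frame, and of Cramer's rule inside the span of the image of a line, also appears there. To find enough independent equations of low degree, they filter a space of polynomials by order of vanishing along a hyperplane and study the filtration as the hyperplane moves.

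The simplification here is that (0) requires no such search for equations. At a general point the first $r$ equations are already independent, because their matrix is a Gram matrix. Meylan's bound thus holds with $r$ in place of $N-1$, and orthogonality alone supplies the dependence on $n$. Both the monomial pullback and the moving hyperplane drop out. We also need no normalization by automorphisms, no boundary extension theorem, and no separate treatment of degenerate mappings.

In Section I we choose the lines, and in Section II we prove Theorem 1. Section III contains supplements that the proof does not use.

## I. Preliminaries

Let $f=p/q:B_n\to B_N$ be proper and in lowest terms, so that $d=\max(\deg p,\deg q)$. The inner product $\langle\ ,\ \rangle$ is conjugate-linear in its second slot. Properness gives $\|p\|^2=|q|^2$ on the unit sphere. The usual polarization yields

$$ \langle f(z),f(w)\rangle=1\quad\text{whenever } \langle z,w\rangle=1 \text{ and } q(z)q(w)\ne0. \tag{1}$$

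Indeed, $\langle p(z),p(w)\rangle-q(z)\overline{q(w)}$ is holomorphic in $(z,\overline w)$ on the connected complex manifold $\langle z,w\rangle=1$, and it vanishes on the maximally totally real submanifold $z=w$.

For $a,v\in{\bf C}^n$ with $q(a)\neq0$, expand

$$ f(a+tv)=\sum_{k\ge0}c_k(a,v)\,t^k. \tag{2}$$

The vector $c_k(a,v)\in{\bf C}^N$ is rational in $a$, and it is a homogeneous polynomial of degree $k$ in $v$.

**Definition 1.** Let $r$ be the largest integer such that $c_1(a,v),\dots,c_r(a,v)$ are linearly independent for some $(a,v)$. Since $f$ is not constant, $1\le r\le N$.

We need two standard facts about general position.

**Lemma 1.** *A holomorphic polynomial $H$ on the space of $n\times n$ matrices that vanishes at every unitary matrix is zero.*

Proof. The entire function $X\mapsto H(e^X)$ vanishes on the skew-Hermitian matrices. They are a real form of the space of all matrices, so this function vanishes identically. Hence $H$ vanishes near the identity. $\spadesuit$

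**Lemma 2.** *There is an orthonormal basis $a,v_1,\dots,v_{n-1}$ of ${\bf C}^n$, with $q(a)\ne0$, such that for each $v=v_j$ the curve $g(t)=f(a+tv)$ has the following properties.*

1) *The vectors $c_1(a,v),\dots,c_r(a,v)$ are linearly independent.*

2) *The rational mapping $g$ has degree $d$.*

3) *The values of $g-f(a)$ lie in the span $E_j$ of the vectors in* 1).

Proof. The conditions $q(a)\ne0$ and 1) define a nonempty Zariski open set of pairs $(a,v)$. The homogenizations of degree $d$ of $p_1,\dots,p_N,q$ have no common factor, so their common zero set in ${\bf P}^n$ has codimension at least two. A general line misses this set, and 2) holds for every such line.

Thus there is a nonzero polynomial $h$ such that $q(a)\ne0$, 1), and 2) all hold when $h(a,v)\neq0$. Regard $\prod_j h(a,v_j)$ as a nonzero polynomial in the matrix with columns $a,v_1,\dots,v_{n-1}$. By Lemma 1 it is nonzero at some unitary matrix, whose columns we take as our basis.

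To check 3), note that $g^{(k)}(t)=k!\,c_k(a+tv,v)$. For small $t$ the vectors $g',\dots,g^{(r)}$ are independent by 1), while $g',\dots,g^{(r+1)}$ are dependent by Definition 1. Hence

$$g^{(r+1)}=b_1g'+\cdots+b_rg^{(r)}$$

with scalar functions $b_k$ holomorphic near $0$. If $u\perp E_j$, then $\langle g'(t),u\rangle$ solves a homogeneous linear differential equation of order $r$ with zero initial data. It therefore vanishes identically, and 3) follows. $\spadesuit$

## II. The degree estimate

Fix the basis given by Lemma 2. The complex variables $s$ and $t$ below are small, so $q$ is nonzero at all the points considered.

**Proposition 1.** $1+(n-1)r\le N$.

Proof. By (1), $\langle f(a+tv_j),f(a)\rangle=1$. Hence $f(a)$ is a unit vector orthogonal to every $E_j$. For $i\ne j$ we have $\langle a+tv_i,\,a+sv_j\rangle=1$, and so

$$\langle f(a+tv_i),\,f(a+sv_j)\rangle=1.$$

Comparing coefficients of $t^k\overline s^{\,l}$ for $k,l\ge1$ gives $E_i\perp E_j$. Thus ${\bf C}^N$ contains the orthogonal sum of a line and $n-1$ subspaces of dimension $r$. $\spadesuit$

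**Proposition 2.** $d\le r(r+1)/2$.

Proof. Put $v=v_1$, $g(t)=f(a+tv)$, and $e_j=c_j(a,v)$. Since $a$ and $v$ are orthonormal,

$$\langle a+tv,\ a+s(v-\overline t a)\rangle=1-\overline s t+t\overline s=1.$$

Apply (1) to these two points, and expand in $s$ by (2). The coefficient of $\overline s^{\,k}$ gives

$$\langle g(t),\,c_k(a,v-\overline t a)\rangle=0\qquad(k\ge1). \tag{3}$$

By part 3) of Lemma 2 we may write $g(t)=e_0+\sum_{j=1}^r y_j(t)e_j$. The first $r$ equations in (3) become

$$\sum_{j=1}^r A_{kj}(t)\,y_j(t)=-A_{k0}(t)\qquad(1\le k\le r), \tag{4}$$

where

$$A_{kj}(t)=\langle e_j,\,c_k(a,v-\overline t a)\rangle.$$

Each $A_{kj}$ is a holomorphic polynomial in $t$ of degree at most $k$, because $c_k(a,\cdot)$ has degree $k$ and occupies the conjugate-linear slot.

At $t=0$ the matrix of (4) is the Gram matrix $(\langle e_j,e_k\rangle)$ of the independent vectors $e_1,\dots,e_r$. The determinant $\Delta_0(t)$ of the system is therefore nonzero near $0$. Cramer's rule gives $y_j=\Delta_j/\Delta_0$, and hence

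$$ g=\frac{\Delta_0e_0+\Delta_1e_1+\cdots+\Delta_re_r}{\Delta_0}. $$

Each of $\Delta_0,\dots,\Delta_r$ is an $r\times r$ determinant whose $k$-th row has entries of degree at most $k$. So $g$ has degree at most $1+2+\cdots+r$. By part 2) of Lemma 2, the degree of $g$ is $d$. $\spadesuit$

**Proof of Theorem 1.** Substituting $r\le (N-1)/(n-1)$ into Proposition 2 gives the first inequality. The second amounts to the nonnegativity of

$$ N(n-1)^2-(2n-3)(N+n-2)=(n-2)\big((n-2)N-(2n-3)\big). $$

This expression vanishes when $n=2$. When $n\ge3$, Proposition 1 gives $N\ge n$, so the last factor is at least $n(n-2)-(2n-3)=(n-1)(n-3)\ge0$. $\spadesuit$

## III. Further remarks

**Example 1.** The mapping $(z^3,\sqrt3\,zw,w^3)$ from Faran's list [Fa2] is proper from $B_2$ to $B_3$. Here $r=2$ and $d=3$, so equality holds in both propositions.

**Remark 1.** If $N\le 2n-2$, then Proposition 1 forces $r=1$, and Proposition 2 gives $d=1$. We thus recover Faran's linearity theorem [Fa1] for rational mappings. At $N=2n-2$, inequality (0) gives only $d\le n-1$.

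In [DL, Theorem 2] the reduction to two dimensions is also stated for an unspecified bound. Our proof of (0) bypasses that statement. For completeness we include it, with the pullback argument of [DLP] and [DL]. Lemma 1 serves to rule out cancellation in the composition.

**Proposition 3.** *If all rational proper mappings from $B_2$ to $B_N$ have degree at most $C$, then $d\le C/(2n-3)$.*

Proof. Define the Lucas polynomials by $L_0=2$, $L_1=x$, and $L_{k+1}=xL_k+yL_{k-1}$. By induction, $L_k$ is a positive combination of the monomials $x^{k-2j}y^j$ for $0\le j\le k/2$, and $L_k=1+(-y)^k$ on $x+y=1$. Put $m=2n-3$. Then $L_m+y^m$ has $n$ terms and equals $1$ on $x+y=1$. With $x=|z|^2$ and $y=|w|^2$, it is the squared norm of a proper monomial mapping $V:B_2\to B_n$. The polynomial curve $\gamma(t)=V(t,1)$ has degree $m$ and never vanishes.

For each $t$, the matrices $M$ with $(p,q)(M\gamma(t))=0$ form a variety of codimension at least two. Hence, for general $M$, the polynomials $(p,q)(M\gamma(t))$ have no common zero. For general $M$ their vector of coefficients of $t^{md}$ is also nonzero, and $q(M\gamma(0))\ne0$. By Lemma 1 we may take such an $M$ to be unitary. The proper mapping $f\circ M\circ V$ then has degree $md$ on the line $w=1$, and so $md\le C$. $\spadesuit$
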